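\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sE}{\mathsf E}
\newcommand{\sH}{\mathsf H}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\bU}{\mathbf U}
\newcommand{\ACC}{\mathbf{ACC}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Sets}{\mathsf{Sets}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bk}{\overline\kappa}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
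\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The exact range of Ulmer's theorem]
{The exact range of Ulmer's theorem \\ on limits of accessible categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be an uncountable regular cardinal. By a theorem of Ulmer and
Positselski, inserters and equifiers of $\kappa$-accessible categories are
$\kappa$-accessible, with the expected $\kappa$-presentable objects, when
colimits of all $\lambda$-indexed chains exist and are preserved for a fixed
$\lambda<\kappa$. We replace this hypothesis by a strictly weaker one, which
asks only that any fewer than $\kappa$ chains of length $\kappa$ have
compatible colimits, in slice categories, at one common limit ordinal. We
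then prove that the new hypothesis is necessary for all iterated products,
inserters, and equifiers to be $\kappa$-accessible. The classes of categories
for which Ulmer's theorem holds turn out to be governed by $\kappa$-complete
filters on~$\kappa$. For diagram categories we also obtain results for
$\kappa=\aleph_0$, including a necessary and sufficient condition for
additive categories over a field.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
\setcounter{subsection}{-1}

\subsection{{}}
An object of an accessible category can be approximated by objects of small
size. If it carries some structure, one wants the approximating objects to
carry that structure too. The usual method is to enlarge a small object step
by step and then take the colimit of the resulting chain. So some chains need
to have colimits. How many such colimits are really needed? Could a different
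argument do without them?

\subsection{{}}
Let $\kappa$ be a regular cardinal, $\sK$ a $\kappa$-accessible category, and
$\sK_{<\kappa}$ its full subcategory of $\kappa$-presentable objects. Makkai
\cite[Lemma~5.1]{Mak} stated that, for a $\kappa$-small category $\sC$, the
category $\Fun(\sC,\sK)$ is $\kappa$-accessible with $\kappa$-presentable
objects $\Fun(\sC,\sK_{<\kappa})$. Henry \cite{Hen} showed that this holds for
all $\sK$ if and only if $\sC$ is well-founded, and that it holds for all such
$\sC$ when $\sK$ is locally $\kappa$-presentable.

Positselski \cite{Pos}, developing a preprint of Ulmer \cite{Ulm}, proved
the statement whenever $\sK$ has colimits of all $\lambda$-indexed chains for
some infinite $\lambda<\kappa$. He deduced it, along with its analogue for
weighted pseudolimits, from a theorem on inserters and equifiers. We recall
that theorem as Theorem~\ref{ulmer} and call it \emph{Ulmer's theorem}. The
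case of pseudopullbacks is in \cite{CR,RR}. The chain hypothesis is still the
one used in current applications \cite{Pos2}, and we know of no weaker one in
the literature. Ulmer's constructions are developed in another direction
in~\cite{For}.

\subsection{{}}\label{intro-classes}
To ask for the weakest hypothesis, we must say what it means that Ulmer's
theorem holds. Let $\bU$ be a collection of $\kappa$-accessible categories and
of functors between them preserving $\kappa$-directed colimits, closed under
identities and composition. We call $\bU$ an \emph{Ulmer class} if it has the
following properties.
\begin{itemize}
\item[(U1)] It contains the locally finitely presentable categories, and the
functors between them that preserve directed colimits and finitely presentable
objects.
\item[(U2)] It is closed under products of fewer than $\kappa$ categories.
A functor from a category of $\bU$ to such a product is in $\bU$ if and only if
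its components are.
\item[(U3)] Let $F\colon\sK\to\sL$ be in $\bU$, and let $G\colon\sK\to\sL$ be
any functor preserving $\kappa$-directed colimits. Then the inserter of $F$ and
$G$, and the equifier of any two transformations $F\rightrightarrows G$, are in
$\bU$, together with their forgetful functors to~$\sK$.
\end{itemize}
An Ulmer class is \emph{strong} if its functors preserve $\kappa$-presentable
objects. In a strong Ulmer class, an object of an inserter or an equifier is
$\kappa$-presentable exactly when its underlying object is.

The categories and functors of \cite{Pos}, for a fixed $\lambda$, form a strong
Ulmer class. (The functor $G$ is assumed there to preserve colimits of
$\lambda$-indexed chains, but the proofs do not use this.)

\subsection{{}}\label{intro-bounds}
Here is the condition that replaces the chain hypothesis. Let
$T\colon\kappa\to\sK_{<\kappa}$ be a chain with colimit $T_\kappa$. For
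$\delta\le\kappa$, a \emph{$\delta$-bound} of $T$ is an object $Z\in\sK$ with a
cocone $(c_\alpha\colon T_\alpha\to Z)_{\alpha<\delta}$ and a morphism
$p\colon Z\to T_\kappa$ such that the $pc_\alpha$ are the canonical morphisms.
The bound is \emph{small} if $Z\in\sK_{<\kappa}$. A \emph{least $\delta$-bound}
is an initial one, that is, a colimit of $(T_\alpha)_{\alpha<\delta}$ in the
slice category $\sK/T_\kappa$.

Let $F\colon\sK\to\sL$ be \emph{strongly $\kappa$-accessible}. This means that
$\sK$ and $\sL$ are $\kappa$-accessible and $F$ preserves $\kappa$-directed
colimits and $\kappa$-presentable objects. Let
$T'\colon\kappa\to\sL_{<\kappa}$ be another chain and $f\colon FT\to T'$ a
morphism of chains. An \emph{$f$-morphism} from a $\delta$-bound $(Z,c,p)$ of
$T$ to a $\delta$-bound $(Z',c',p')$ of $T'$ is a morphism $g\colon F(Z)\to Z'$
with
\[
 gF(c_\alpha)=c'_\alpha f_\alpha\quad(\alpha<\delta),\qquad
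 p'g=f_\kappa F(p).
\]
Denote by $\Sigma(F,f)$ the set of limit ordinals $\delta<\kappa$ such that $T$
has a least $\delta$-bound, and there is exactly one $f$-morphism from it to
each small $\delta$-bound of~$T'$. For example, $\delta\in\Sigma(F,f)$ if
$(T_\alpha)_{\alpha<\delta}$ has a colimit in $\sK$ and $F$ preserves it.

\begin{mainthm}
Let $\kappa$ be an uncountable regular cardinal. Let $\cX$ be a collection of
strongly $\kappa$-accessible functors containing the identity functors of their
domains and codomains. The following conditions are equivalent.
\begin{itemize}
\item[(a)] Any fewer than $\kappa$ of the sets $\Sigma(F,f)$ with $F\in\cX$
have a common element.
\item[(b)] $\cX\subset\ACC_\cF$ for some proper $\kappa$-complete filter $\cF$
on $\kappa$ containing all closed unbounded sets.
\item[(c)] $\cX$ is contained in a strong Ulmer class.
\item[(d)] $\cX$ is contained in an Ulmer class.
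\end{itemize}
\end{mainthm}

Here $\ACC_\cF$ is an explicit strong Ulmer class, defined in
Section~\ref{tight-secn}. The implication (a)$\Rightarrow$(c) strengthens
Ulmer's theorem. The implication (d)$\Rightarrow$(a) says that no further
weakening is possible. When (a) fails, iterated products, inserters, and
equifiers produce a category that is not $\kappa$-accessible at all.

\subsection{{}}
The results of \cite{Pos} on diagram categories, lax and oplax limits, and
weighted pseudolimits all extend to $\ACC_\cF$ (Corollary~\ref{limits}). The
chain hypothesis corresponds to filters concentrated on the ordinals of
cofinality $\cf\lambda$. Among the newly covered categories are all
$\kappa$-accessible categories with wide pullbacks, and so all locally
$\kappa$-multipresentable ones. For $\kappa=\aleph_1$, flat Mittag-Leffler
modules over a countable ring are another example. It also follows that a
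maximal strong Ulmer class exists if and only if $\kappa$ is measurable
(Corollary~\ref{maximal}).

\subsection{{}}
For $\kappa=\aleph_0$ there are no Ulmer classes (Remark~\ref{countable}).
However, Makkai's statement about $\Fun(\sC,\sK)$ is weaker than Ulmer's
theorem, and it can hold when (a) fails. In Section~\ref{diagram-secn} we prove
it for every regular $\kappa$, including $\aleph_0$, when $\sK_{<\kappa}$ has
$\kappa$-small wide pullbacks. We also determine exactly which finitely
accessible additive categories over a field satisfy it. For Makkai's statement
alone, outside this last case, we obtain sufficient conditions only.

\subsection{{}}
Two old ideas are used below. The first is that a morphism between colimits of
continuous chains comes from a morphism of chains on a closed unbounded set. It
is familiar from Shchepin's spectral theorem \cite{Shc} and from the theory of
almost free modules \cite{EM}. Stationary sets and elementary submodels have
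recently been applied to accessible categories in \cite{CKR,Cox}. In
particular, \cite[Theorem~4.2]{Cox} characterizes accessibility by a stationary
L\"owenheim--Skolem property. The second idea is to build a monotone map
without fixed points from a chain without an infimum. It comes from the
converse fixed point theorems of Davis \cite{Dav} and Markowsky \cite{Mar}.
Finally, our proof of sufficiency uses Ulmer's theorem itself, one cardinal
higher.

\section{Preliminaries}\label{prelim-secn}

Our terminology follows \cite{AR}. The cardinal $\kappa$ is regular. It is
uncountable except in Remark~\ref{countable} and Section~\ref{diagram-secn}.
Collections of large categories are understood in a larger universe.

The \emph{inserter} of functors $F,G\colon\sK\to\sL$ is the category of pairs
$(K,\phi)$ with $\phi\colon F(K)\to G(K)$. The \emph{equifier} of
transformations $\phi,\psi\colon F\rightrightarrows G$ is the full subcategory
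of all $K\in\sK$ with $\phi_K=\psi_K$. In both cases we call $F$ the
\emph{left functor} and $G$ the \emph{right functor}. The forgetful functor to
$\sK$ is conservative, and it creates the colimits that $F$ preserves.

\begin{thm}[{\cite[Theorems~3.1 and~4.1]{Pos}, after \cite{Ulm}}]\label{ulmer}
Let $\mu$ be a regular cardinal and $\lambda<\mu$ an infinite cardinal. Let
$\sK$ and $\sL$ be $\mu$-accessible categories with colimits of
$\lambda$-indexed chains. Let $F,G\colon\sK\to\sL$ preserve these colimits and
$\mu$-directed colimits, and let $F$ preserve $\mu$-presentable objects. Then
the inserter of $F$ and $G$, and the equifier of any pair
$F\rightrightarrows G$, are $\mu$-accessible. Their $\mu$-presentable objects
are those with a $\mu$-presentable underlying object.
\end{thm}

By a \emph{chain} in $\sK$, with no length specified, we mean a functor
$T\colon S\to\sK$, where $S\subset\kappa$ is unbounded. If $S=\kappa$, we speak
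of a \emph{$\kappa$-chain}. The colimit is denoted by $T_\kappa$, and the
structure morphisms by $t_{\alpha\beta}\colon T_\alpha\to T_\beta$, where
$\beta=\kappa$ is allowed. A chain is \emph{small} if its terms are
$\kappa$-presentable.

\begin{lem}\label{standard}
The following assertions hold for every regular cardinal $\kappa$.

\textup{(a)} A $\kappa$-accessible category is $\kappa^+$-accessible, and its
$\kappa^+$-presentable objects are the colimits of small $\kappa$-chains. Hence
strongly $\kappa$-accessible functors are strongly $\kappa^+$-accessible.

\textup{(b)} Let $\sE$ have $\kappa$-directed colimits, and let $\sS$ be an
essentially small full subcategory of $\kappa$-presentable objects. The
$\kappa$-directed colimits of objects of $\sS$ form a full subcategory
$\varinjlim\sS$ closed under $\kappa$-directed colimits. It is
$\kappa$-accessible, and its $\kappa$-presentable objects are the retracts of
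objects of $\sS$. If $\sE$ is $\kappa$-accessible, then $E\in\varinjlim\sS$ if
and only if every morphism to $E$ from an object of $\sE_{<\kappa}$ factors
through an object of $\sS$.

\textup{(c)} A product of fewer than $\kappa$ many $\kappa$-accessible
categories is $\kappa$-accessible, and $\kappa$-presentability in it is
componentwise.
\end{lem}

\begin{proof}
For (a), see \cite[Theorem~2.11 and Examples~2.13]{AR} and
\cite[Proposition~2.3.11]{MP}, and note that a $\kappa$-filtered category of
cardinality at most $\kappa$ admits a cofinal functor from~$\kappa$. In (b),
the functor to $\sE$ from the free completion of $\sS$ under $\kappa$-directed
colimits \cite[Theorem~2.26]{AR} is fully faithful and preserves these
colimits. The last assertion of (b) is \cite[Proposition~1.2]{Pos}, and (c) is
\cite[Proposition~2.1]{Pos}.
\end{proof}

We view a $\kappa$-accessible category $\sK$ as a full subcategory of the
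presheaf category $\widehat\sK=\Fun(\sK_{<\kappa}^\op,\Sets)$. The embedding is
strongly $\kappa$-accessible. So any morphism from a $\kappa$-presentable
presheaf to an object of $\sK$ factors through an object of $\sK_{<\kappa}$.

A \emph{club} is a closed unbounded subset of $\kappa$; see
\cite[Chapter~8]{Jech}. Limit ordinals are nonzero. The limit points of an
unbounded set form a club, and so do the limit ordinals closed under a given
function $\kappa\to\kappa$. A filter on $\kappa$ is \emph{admissible} if it is
proper, $\kappa$-complete, and contains all clubs. Its members are then
unbounded. Every stationary set belongs to an admissible filter.

\section{Tight Chains}\label{tight-secn}

Throughout Sections \ref{tight-secn}--\ref{bounds-secn} we fix an admissible
filter $\cF$. Chains are indexed by members of $\cF$, and ``almost everywhere''
means ``on a member of $\cF$''. For two chains $T$ and $V$ in a
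$\kappa$-accessible category $\sK$, put
\[
 \Hom_\cF(T,V)=\varinjlim\nolimits_{S\in\cF}\Hom(T|_S,V|_S).
\]
A small chain $T$ is \emph{tight} if the map
\[
 \Hom_\cF(T,V)\longrightarrow\Hom_\sK(T_\kappa,V_\kappa)
\]
is bijective for every chain $V$, small or not.

The categories of $\ACC_\cF$ are the $\kappa$-accessible categories in which
every $\kappa^+$-presentable object is the colimit of a tight chain. The
functors of $\ACC_\cF$ are the strongly $\kappa$-accessible functors between
them that take tight chains to tight chains.

\begin{lem}\label{unique}
\textup{(a)} A strongly $\kappa$-accessible functor $F\colon\sK\to\sL$
preserves tight chains if every $\kappa^+$-presentable object of $\sK$ is the
colimit of some tight chain $T$ for which $FT$ is tight.

\textup{(b)} If $\cF\subset\cF'$ are admissible filters, then
$\ACC_\cF\subset\ACC_{\cF'}$.
\end{lem}

\begin{proof}
By the definition, tight chains with isomorphic colimits are isomorphic almost
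everywhere. This gives~(a).

For (b), it now suffices to see that an $\cF$-tight chain $T$ is $\cF'$-tight.
A chain $V$ on $S\in\cF'$ extends to $\kappa$ by precomposition with
$\alpha\mapsto\min(S\setminus\alpha)$. In the same way, a morphism $T|_S\to V$
extends to the whole domain of~$T$. Apply $\cF$-tightness to these extensions.
\end{proof}

The next lemma is the classical spectral argument mentioned in the
introduction.

\begin{lem}\label{continuous}
Let $N$ be a small $\kappa$-chain which is \emph{continuous}, that is,
$N_\delta=\varinjlim_{\alpha<\delta}N_\alpha$ for all limit ordinals
$\delta<\kappa$. Then $N$ is tight.
\end{lem}

\begin{proof}
Let $V$ be a chain on $S\in\cF$ and $g\colon N_\kappa\to V_\kappa$ a morphism.
Choose recursively an increasing function $\sigma\colon\kappa\to S$ and
liftings $N_\alpha\to V_{\sigma(\alpha)}$ of $g$, natural in~$\alpha$. This is
possible because each step involves fewer than $\kappa$ equations, all of which
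hold in $V_\kappa$. For a limit ordinal $\delta\in S$ closed under $\sigma$,
these liftings induce $N_\delta\to V_\delta$. By continuity, we obtain a
morphism of chains with colimit~$g$.

Suppose that $g',g''\colon N|_S\to V$ have the same colimit. For $\alpha\in S$,
the morphisms $g'_\alpha$ and $g''_\alpha$ become equal in some
$V_{\tau(\alpha)}$. Let $\delta\in S$ be a limit point of $S$ closed
under~$\tau$. Then $g'_\delta$ and $g''_\delta$ agree on $N_\alpha$ for
cofinally many $\alpha<\delta$, so they are equal.
\end{proof}

\section{Product, Inserter, and Equifier}\label{pie-secn}

This section contains the version of Ulmer's theorem for $\ACC_\cF$.

\begin{thm}\label{pie}
\textup{(a)} The collection $\ACC_\cF$ has property \textup{(U2)}.

\textup{(b)} Let $F\colon\sK\to\sL$ be in $\ACC_\cF$, and let
$G\colon\sK\to\sL$ preserve $\kappa$-directed colimits. Let $\sE$ be the
inserter of $F$ and $G$, or the equifier of a pair
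$\phi,\psi\colon F\rightrightarrows G$. Then $\sE$ is $\kappa$-accessible, and
its $\kappa$-presentable objects are those with a $\kappa$-presentable
underlying object. The category $\sE$ and the forgetful functor $\sE\to\sK$
belong to $\ACC_\cF$.
\end{thm}

\begin{proof}
(a) By Lemma~\ref{standard}(c), both $\kappa$-presentability and
$\kappa^+$-presentability in the product are componentwise. Since $\cF$ is
$\kappa$-complete, tight chains in the factors can be restricted to a common
index set, and a chain with tight components is tight. So the product is in
$\ACC_\cF$. By Lemma~\ref{unique}(a), so are the projections. A chain in the
product is therefore tight if and only if its components are, and (U2) follows.

(b) Let $\sS\subset\sE$ consist of the objects with a $\kappa$-presentable
underlying object. It is essentially small and closed under retracts. Its
objects are $\kappa$-presentable in~$\sE$. This is clear for the equifier. For
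the inserter, the morphisms $(A,\chi)\to(K,\phi)$ form the equalizer of two
maps $\Hom(A,K)\rightrightarrows\Hom(FA,GK)$, and both sides commute with
$\kappa$-directed colimits in~$K$.

By Lemma~\ref{standard}(a), Theorem~\ref{ulmer} applies with $\lambda=\kappa$
and $\mu=\kappa^+$. So $\sE$ is $\kappa^+$-accessible, and any
$E\in\sE_{<\kappa^+}$ has a $\kappa^+$-presentable underlying object. Write the
latter as $T_\kappa$ with $T$ tight. Then $FT$ is tight as well.

If $\sE$ is the inserter, the structure morphism
$F(T_\kappa)\to G(T_\kappa)$ of $E$ is the colimit of a morphism $FT\to GT$
defined almost everywhere. If $\sE$ is the equifier, the morphisms
$\phi_T,\psi_T\colon FT\to GT$ have equal colimits, so they agree almost
everywhere. In both cases, a restriction of $T$ lifts to a chain in $\sS$ with
colimit~$E$. Thus $\varinjlim\sS$ contains $\sE_{<\kappa^+}$. By
Lemma~\ref{standard}(b), it is the whole of $\sE$, and $\sE_{<\kappa}=\sS$.

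By Lemma~\ref{unique}(a), it remains to show that a chain in $\sE$ is tight if
its underlying chain is. For the equifier this is obvious. For the inserter,
let $(T,\chi)$ and $(V,\theta)$ be chains in $\sE$, with $T$ tight. A morphism
between their colimits comes from a unique $g\in\Hom_\cF(T,V)$. The morphisms
$G(g)\chi$ and $\theta F(g)$ from $FT$ to $GV$ have equal colimits. As $FT$ is
tight, they agree almost everywhere. So $g$ is represented by a morphism of
chains in~$\sE$.
\end{proof}

For the limits in the next corollary, see \cite[Sections~8--9]{Pos}.

\begin{cor}\label{limits}
Each of the following categories belongs to $\ACC_\cF$, and its
$\kappa$-presentable objects are those whose components are all
$\kappa$-presentable.
\begin{itemize}
\item[(a)] The category $\Fun(\sC,\sK)$, for $\sK$ in $\ACC_\cF$ and $\sC$ a
$\kappa$-small category.
\item[(b)] The oplax limit of a $2$-functor $H$ on a $\kappa$-small
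$2$-category $\Gamma$, if the categories $H(\gamma)$ are in $\ACC_\cF$ and the
functors $H(a)$ preserve $\kappa$-directed colimits.
\item[(c)] The lax limit of such an $H$, and its pseudolimit with any weight
$W$ taking $\kappa$-small values, if the functors $H(a)$ are in $\ACC_\cF$.
\end{itemize}
\end{cor}

\begin{proof}
Each of these categories is obtained from a $\kappa$-small product by inserting
fewer than $\kappa$ morphisms and then imposing fewer than $\kappa$ equations.
In (a) and (b), all the left functors are projections to the factors. In (c),
they are projections followed by functors $H(a)$. For example, the weighted
pseudolimit has components $E_{\gamma,w}\in H(\gamma)$ for $w\in W(\gamma)$.
One inserts $E_{\gamma,w}\to E_{\gamma,w'}$ for each morphism $w\to w'$, and
morphisms in both directions between $H(a)E_{\gamma,w}$ and
$E_{\gamma',W(a)w}$ for each $a\colon\gamma\to\gamma'$. The equations express
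functoriality, invertibility, naturality, and coherence.

By Theorem~\ref{pie}(a), a family of fewer than $\kappa$ left functors can be
combined into one functor of $\ACC_\cF$. Now apply Theorem~\ref{pie}(b) twice.
\end{proof}

\section{Bounds of Chains}\label{bounds-secn}

We now connect tightness with the sets $\Sigma(F,f)$ of
Section~\ref{intro-bounds}.

\begin{thm}\label{criterion}
Let $\cX$ be as in the Main Theorem. If $\Sigma(F,f)\in\cF$ for all $F\in\cX$
and all $f$, then $\cX\subset\ACC_\cF$.
\end{thm}

Let $T$ be a small $\kappa$-chain and $\delta<\kappa$. The definitions of a
$\delta$-bound and of a morphism of $\delta$-bounds involve fewer than $\kappa$
morphisms and equations with the $\kappa$-presentable domains $T_\alpha$. Hence
the small $\delta$-bounds are $\kappa$-presentable in the category of all
$\delta$-bounds, and every $\delta$-bound is a $\kappa$-directed colimit of
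small ones. In particular, a least $\delta$-bound is the same thing as an
initial object of the category $\sB_\delta(T)$ of small $\delta$-bounds. This
category is essentially small and has split idempotents. It contains $T_\beta$
for $\delta\le\beta<\kappa$.

Call $T$ \emph{normal} if, whenever a least $\delta$-bound exists for a limit
ordinal $\delta<\kappa$, the bound $T_\delta$ is a least one.

\begin{lem}\label{normal}
\textup{(a)} Every $\kappa^+$-presentable object of a $\kappa$-accessible
category is the colimit of a normal small $\kappa$-chain.

\textup{(b)} Let $\sL$ be $\kappa$-accessible. Every morphism $M\to V$ from a
small chain in $\widehat\sL$ to a chain in $\sL$ factors through a small chain
in $\sL$.
\end{lem}

\begin{proof}
(a) Take a small $\kappa$-chain $T$ with the given colimit. Let $U_\beta$ be
the least $\beta$-bound if $\beta$ is a limit ordinal and this bound exists,
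and let $U_\beta=T_\beta$ otherwise. There is a morphism of $\beta$-bounds
$U_\beta\to T_\beta$; in the second case, take the identity. For
$\alpha<\beta$, the compositions $U_\alpha\to T_\alpha\to U_\beta$ make $U$ a
chain. It coincides with $T$ on the successor ordinals. So it has the same
colimit, and the same $\delta$-bounds for limit $\delta$. Thus $U$ is normal.

(b) Construct the intermediate chain $V'$ by recursion. At the step $\beta$,
the pushout of
\[
 M_\beta\longleftarrow\varinjlim\nolimits_{\alpha<\beta}M_\alpha
 \longrightarrow\varinjlim\nolimits_{\alpha<\beta}V'_\alpha
\]
in $\widehat\sL$ is $\kappa$-presentable and maps to $V_\beta$. Factor this
morphism through an object $V'_\beta\in\sL_{<\kappa}$.
\end{proof}

\begin{prop}\label{normal-tight}
Let $F\colon\sK\to\sL$ be strongly $\kappa$-accessible, and let $T$ be a normal
small $\kappa$-chain in $\sK$. Assume that $\Sigma(F,f)\in\cF$ for every
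morphism $f$ from $FT$ to a small $\kappa$-chain. Then $FT$ is tight.
\end{prop}

\begin{proof}
Put $N_\beta=\varinjlim_{\alpha<\beta}F(T_\alpha)$, computed in $\widehat\sL$.
This is a continuous small chain, so it is tight in $\widehat\sL$ by
Lemma~\ref{continuous}. The natural morphism $N\to FT$ induces an isomorphism
on the colimits.

Let $V$ be a \emph{small} chain in $\sL$, indexed by $S\in\cF$, and let
$n\colon N|_S\to V$ be a morphism. We claim that, for some $S'\in\cF$, the
morphism $n|_{S'}$ has exactly one extension $FT|_{S'}\to V|_{S'}$.

Let $\sigma(\alpha)$ be the least element of $S$ greater than $\alpha$. Put
$T'_\alpha=V_{\sigma(\alpha)}$, and define $f\colon FT\to T'$ by
\[
 f_\alpha\colon F(T_\alpha)=N_{\alpha+1}\longrightarrow N_{\sigma(\alpha)}
 \longrightarrow V_{\sigma(\alpha)}.
\]
Let $S'\in\cF$ consist of the limit points of $S$ that lie in
$S\cap\Sigma(F,f)$. For $\delta\le\epsilon$ in $S'$, the object $V_\epsilon$ is
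a small $\delta$-bound of $T'$, and $T_\delta$ is the least $\delta$-bound
of~$T$. So there is a unique $f$-morphism
$g_{\delta\epsilon}\colon F(T_\delta)\to V_\epsilon$. Being an $f$-morphism
means here that the restriction to $N_\delta$ is $v_{\delta\epsilon}n_\delta$
and the composition with $v_{\epsilon\kappa}$ is $n_\kappa F(t_{\delta\kappa})$.
By uniqueness,
\[
 v_{\delta\epsilon}\,g_{\delta\delta}=g_{\delta\epsilon}
 =g_{\epsilon\epsilon}\,F(t_{\delta\epsilon}).
\]
Hence the $g_{\delta\delta}$ form an extension of $n|_{S'}$. Any extension has
colimit $n_\kappa$, so its components are $f$-morphisms. This proves the claim.

Now let $V$ be an arbitrary chain in $\sL$. A morphism
$F(T_\kappa)\to V_\kappa$ is the colimit of some $N|_S\to V|_S$. Factor the
latter through a small chain in $\sL$ by Lemma~\ref{normal}(b), and apply the
claim. This shows that $\Hom_\cF(FT,V)\to\Hom(F(T_\kappa),V_\kappa)$ is
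surjective.

Suppose that $g',g''\colon FT|_S\to V|_S$ have equal colimits. After shrinking
$S$, they agree on $N|_S$. So they define a morphism to $V|_S$ from the small
chain $(FT\sqcup_NFT)|_S$ in $\widehat\sL$. Factor it through a small chain
$V'$ in~$\sL$. The two resulting morphisms $FT|_S\to V'$ agree on $N|_S$. By
the claim, they agree almost everywhere. Hence so do $g'$ and~$g''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $F\colon\sK\to\sL$ be in $\cX$. Write a $\kappa^+$-presentable object of
$\sK$ as the colimit of a normal small $\kappa$-chain $T$. By
Proposition~\ref{normal-tight} for $\Id_\sK$ and for $F$, both $T$ and $FT$ are
tight. So $\sK$, and likewise $\sL$, is in $\ACC_\cF$. By
Lemma~\ref{unique}(a), so is~$F$.
\end{proof}

\begin{rem}\label{sufficient}
Let $f\colon FT\to T'$ be as in Section~\ref{intro-bounds}. A limit ordinal
$\delta<\kappa$ belongs to $\Sigma(F,f)$ in each of the following cases:
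\begin{itemize}
\item[(i)] $T|_\delta$ has a colimit in $\sK$, and $F$ preserves it;
\item[(ii)] $F=\Id$, and $T|_\delta$ has a colimit in $\sK/T'_\kappa$;
\item[(iii)] $F=\Id$, the category $\sK$ has pullbacks, and $T$ has a least
$\delta$-bound.
\end{itemize}
Case (i) is immediate. In case (ii), use that $\sK/T_\kappa\to\sK/T'_\kappa$
creates colimits. In case (iii), the $f$-morphisms to $Z'$ are the morphisms of
bounds to $T_\kappa\times_{T'_\kappa}Z'$.
\end{rem}

\begin{cor}\label{members}
\textup{(a)} The collection $\ACC_\cF$ is a strong Ulmer class.

\textup{(b)} Let $\lambda<\kappa$ be infinite, and let $\cF$ contain the
stationary set $\{\delta<\kappa:\cf\delta=\cf\lambda\}$. Then $\ACC_\cF$
contains all $\kappa$-accessible categories with colimits of $\lambda$-indexed
chains, and all strongly $\kappa$-accessible functors between them preserving
these colimits. It also contains every $\kappa$-accessible category whose
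slices have colimits of $\lambda$-indexed chains.

\textup{(c)} For any $\cF$, the class $\ACC_\cF$ contains every
$\kappa$-accessible category with wide pullbacks.
\end{cor}

\begin{proof}
Theorem~\ref{criterion} and Remark~\ref{sufficient}(i) give (U1), and
Theorem~\ref{pie} gives (U2) and (U3). In (b), an ordinal of cofinality
$\cf\lambda$ admits a cofinal monotone map from $\lambda$, so
Remark~\ref{sufficient}(i) or (ii) applies. In (c), the slices are accessible
and complete. Hence they are cocomplete \cite[Corollary~2.47]{AR}, and
Remark~\ref{sufficient}(ii) applies to all limit ordinals.
\end{proof}

\section{The Converse}\label{converse-secn}

In this section we show that the conclusion of Ulmer's theorem forces least
bounds to exist.

\begin{thm}\label{converse}
For every Ulmer class $\bU$ there is an admissible filter $\cF$ such that
$\Sigma(F,f)\in\cF$ for all strongly $\kappa$-accessible functors $F$ in $\bU$
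and all~$f$.
\end{thm}

Let $\bk$ be the ordered set $\kappa\cup\{\kappa\}$. It is a locally finitely
presentable category, whose finitely presentable objects are zero and the
successor ordinals. A \emph{height function} is a functor $h\colon\sE\to\bk$ in
$\bU$ that attains the value~$\kappa$. Define $\cF$ to consist of the sets
$S\subset\kappa$ for which some height function takes all its values in
$S\cup\{\kappa\}$.

The theorem will follow from three propositions. In the last two,
$F\colon\sK\to\sL$ is a strongly $\kappa$-accessible functor in $\bU$, the
$\kappa$-chains $T$ and $T'$ are small, and $f\colon FT\to T'$ is a morphism.

\begin{prop}\label{filter}
The set $\cF$ is an admissible filter.
\end{prop}

\begin{prop}\label{cones}
For almost all $\delta$, the following hold for all $A\in\sB_\delta(T)$ and
$B\in\sB_\delta(T')$.
\begin{itemize}
\item[(a)] There is $Z\in\sB_\delta(T)$ with a morphism $Z\to A$ and an
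$f$-morphism $F(Z)\to B$.
\item[(b)] For any two $f$-morphisms $g,g'\colon F(A)\to B$, there is a
morphism $z\colon Z\to A$ in $\sB_\delta(T)$ with $gF(z)=g'F(z)$.
\end{itemize}
\end{prop}

\begin{prop}\label{least}
The chain $T$ has a least $\delta$-bound for almost all~$\delta$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{filter}]
Let $h_i\colon\sE_i\to\bk$ be a nonempty family of fewer than $\kappa$ height
functions. In $\prod_i\sE_i$, insert morphisms $h_i(E_i)\to h_j(E_j)$ for all
$i,j$. The result is the full subcategory on which all the heights agree. It is
in $\bU$ by (U2) and (U3), and the common height is a height function on it.
Hence $\cF$ is $\kappa$-complete.

Let $C$ be a club with $0\notin C$. The inserter of the endofunctors
$\alpha\mapsto\max(\alpha,1)$ and
$\alpha\mapsto\sup\{\gamma\in C:\gamma\le\alpha\}$ of $\bk$ is
$\overline C=C\cup\{\kappa\}$. So $C\in\cF$. Composing these endofunctors with
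a height function $h\colon\sE\to\bk$, we also see that the full subcategory
$h^{-1}(\overline C)$ and its inclusion into $\sE$ are in~$\bU$.

Suppose that $\varnothing\in\cF$, so that some height function
$h\colon\sE\to\bk$ is constant. The power set $\cP(\kappa)$ is locally finitely
presentable. In $\sE\times\cP(\kappa)$, insert a morphism $h(E)\to\sup A$. We
obtain the nonempty category of pairs $(E,A)$ with $A$ unbounded. Split such a
set $A$ into two unbounded sets $A'$ and $A''$. Then $(E,A)$ is the colimit of
the chain $(E,A'\cup(A''\cap\alpha))_{\alpha<\kappa}$, and it maps to none of
the terms. So this category has no $\kappa$-presentable objects. It is
therefore not $\kappa$-accessible, contrary to~(U3).
\end{proof}

For the other two propositions, we assemble all the bounds of $T$ into one
category $\sQ(T)$. Its objects are the pairs $(\delta,Z)$, where
$\delta\le\kappa$ and $Z$ is a $\delta$-bound. A morphism
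$(\delta,Z)\to(\epsilon,Z')$ exists only for $\delta\le\epsilon$, and it is
then a morphism of $\delta$-bounds $Z\to Z'$.

This category is in $\bU$. Indeed, put $\sH=\Fun(\kappa^\op,\Sets)$. Define
$\iota\colon\bk\to\sH$ by letting $\iota(\delta)(\alpha)$ be a point for
$\alpha<\delta$ and empty otherwise. The functor $\iota$ is in $\bU$ by (U1). A
cocone $(T_\alpha\to Z)_{\alpha<\delta}$ is a morphism
$\iota(\delta)\to\Hom(T_\bullet,Z)$, and $Z\mapsto\Hom(T_\bullet,Z)$ preserves
$\kappa$-directed colimits. So $\sQ(T)$ is obtained from $\bk\times\sK$ by
inserting this morphism, inserting a morphism $Z\to T_\kappa$, and equifying
two morphisms $\iota(\delta)\rightrightarrows\Hom(T_\bullet,T_\kappa)$.

The functor $h(\delta,Z)=\delta$ is a height function on $\sQ(T)$, and
$(\kappa,T_\kappa)$ is a terminal object.

\begin{lem}\label{terminal}
Let $(\delta_i,Z_i)$ be a $\kappa$-directed diagram in $\sQ(T)$ with
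$\sup_i\delta_i=\kappa$. Assume that, for each $i$, some transition morphism
$Z_i\to Z_j$ factors through a morphism $c_\alpha\colon T_\alpha\to Z_j$ of the
cocone. Then the colimit is $(\kappa,T_\kappa)$.
\end{lem}

\begin{proof}
The colimit is a $\kappa$-bound, that is, a pair of morphisms
$s\colon T_\kappa\to Z$ and $p\colon Z\to T_\kappa$ with $ps=\id$. Each
$Z_i\to Z$ factors through $s$, so it is unchanged by composition with $sp$.
Hence $sp=\id$.
\end{proof}

\begin{lem}\label{thread}
Let a bound $A_\delta\in\sB_\delta(T)$ be given for every limit ordinal
$\delta<\kappa$, and put $A_\kappa=T_\kappa$. Then, for some club $C$ of limit
ordinals, the rule $\delta\mapsto(\delta,A_\delta)$ extends to a functor
$A\colon\overline C\to\sQ(T)$ preserving $\kappa$-directed colimits.

Suppose also given bounds $B_\delta\in\sB_\delta(T')$, and possibly
$f$-morphisms $g_\delta,g'_\delta\colon F(A_\delta)\to B_\delta$. Then $A$ and
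$B$ can be defined on the same $\overline C$, in such a way that $g$ and $g'$,
extended by $g_\kappa=g'_\kappa=f_\kappa$, are natural.
\end{lem}

\begin{proof}
The $\delta$-bound $T_\kappa$ is the colimit of the $\delta$-bounds $T_\beta$
with $\beta\ge\delta$. So there is a morphism of $\delta$-bounds
$r_\delta\colon A_\delta\to T_{\sigma(\delta)}$ with
$\delta\le\sigma(\delta)<\kappa$. Let $C$ be the club of limit ordinals closed
under~$\sigma$. For $\delta<\epsilon$ in $\overline C$, define the transition
morphism as
\[
 A_\delta\xrightarrow{\ r_\delta\ }T_{\sigma(\delta)}
 \xrightarrow{\ c_{\sigma(\delta)}\ }A_\epsilon.
\]
This is a morphism of $\delta$-bounds. The transition morphisms out of
$A_\epsilon$ respect its cocone, so we get a functor. By Lemma~\ref{terminal},
its value at $\kappa$ is the colimit of its restriction to~$C$. This suffices,
since a $\kappa$-directed subset of $\overline C$ either has a greatest element
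or is cofinal in~$C$.

For the second assertion, choose $r'_\delta\colon B_\delta\to
T'_{\sigma(\delta)}$ with the same function~$\sigma$. The three morphisms
$r'_\delta g_\delta$, $r'_\delta g'_\delta$, and $f_{\sigma(\delta)}F(r_\delta)$
become equal in $T'_\kappa$. Increasing $\sigma(\delta)$ before $C$ is defined,
we can make them equal. Then
\[
 g_\epsilon F(c_{\sigma(\delta)}r_\delta)
 =c'_{\sigma(\delta)}f_{\sigma(\delta)}F(r_\delta)
 =c'_{\sigma(\delta)}r'_\delta g_\delta,
\]
and similarly for~$g'$.
\end{proof}

For a functor $A$ as in the lemma, let $\sR(A)$ be the category of triples
$(\delta,Z,z)$, where $\delta\in\overline C$ and $z\colon Z\to A_\delta$ is a
morphism of $\delta$-bounds. It is the inserter of the inclusion
$h^{-1}(\overline C)\to\sQ(T)$ and the functor $Ah$. So $\sR(A)$ is in $\bU$,
together with its functors to $\bk$ and~$\sK$.

\begin{proof}[Proof of Proposition~\ref{cones}]
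(a) For each limit ordinal $\delta$, choose a pair $(A_\delta,B_\delta)$
violating (a) if there is one, and any pair otherwise. Apply
Lemma~\ref{thread}. In $\sR(A)$, insert a morphism $F(Z)\to B_\delta$. Then
impose the equations saying that it is an $f$-morphism. They compare two
morphisms $F(Z)\to T'_\kappa$ in $\sL$, and two morphisms
$\iota(\delta)\to\Hom(FT_\bullet,B_\delta)$ in~$\sH$. All the left functors are
in $\bU$, and all the right functors preserve $\kappa$-directed colimits. So
the resulting category is in~$\bU$.

It has an object of height $\kappa$, given by $Z=T_\kappa$ and the morphism
$f_\kappa$. By the definition of $\cF$, it has an object of height $\delta$ for
almost all~$\delta$. The bound $Z$ in such an object receives a morphism from a
small bound. So the chosen pair does not violate (a), and therefore no pair
does.

(b) Choose $A_\delta$, $B_\delta$, $g_\delta$, $g'_\delta$ violating (b) where
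possible. Elsewhere take $T_\delta$, $T'_\delta$, $f_\delta$, $f_\delta$. Apply
Lemma~\ref{thread}, and form the equifier of $g_\delta F(z)$ and
$g'_\delta F(z)$ in $\sR(A)$. It has an object of height $\kappa$, and we
conclude as in~(a).
\end{proof}

The last proposition needs a lemma about arbitrary small categories.

\begin{lem}\label{cochain}
Let $\sP$ be an essentially small cofiltered category with split idempotents
and with no initial object. Then there are an object $A\in\sP$, an infinite
cardinal $\mu$, and a functor $q\colon\mu^\op\to\sP/A$ such that no object of
$\sP/A$ admits morphisms to all the~$q_\xi$.
\end{lem}

\begin{proof}
We may assume that $\sP$ is small. Suppose that there is a cone
$(\pi_X\colon V\to X)$ over the identity functor. Then $\pi_V$ is idempotent;
split it as $\pi_V=ir$ with $ri=\id_U$. Any $g\colon U\to X$ equals
$(gr)\pi_Vi=\pi_Xi$, so $U$ is initial. Consequently, some diagram
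$D\colon\sJ\to\sP$ has no cone. Choose it so that the number $\mu$ of morphisms
of $\sJ$ is minimal. As $\sP$ is cofiltered, $\mu$ is infinite.

We find an object $A$ and at most $\mu$ objects of $\sP/A$ such that no object
of $\sP/A$ maps to all of them. If no object of $\sP$ maps to all the $D_j$,
take any $A$, and for each $j$ take an object mapping to both $A$ and~$D_j$.
Otherwise, choose $A$ with morphisms $w_j\colon A\to D_j$. For each
$m\colon j\to j'$ in $\sJ$, take a morphism into $A$ that equalizes $D(m)w_j$
and $w_{j'}$. An object of $\sP/A$ mapping to all of these would give a cone
over~$D$.

List the objects so obtained as $(a_\xi)_{\xi<\mu}$. Recursively, let $q_\xi$
be the vertex of a cone in $\sP/A$ over the diagram formed by $q|_\xi$
and~$a_\xi$. This amounts to a cone in $\sP$ over a diagram with fewer than
$\mu$ morphisms, so it exists. An object mapping to all the $q_\xi$ would map
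to all the~$a_\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{least}]
By Proposition~\ref{cones} for $F=\Id_\sK$ and $f=\id_T$, the category
$\sB_\delta(T)$ is cofiltered for almost all~$\delta$. Call a limit ordinal
$\delta<\kappa$ \emph{bad} if $\sB_\delta(T)$ is cofiltered and has no initial
object. We must show that almost no $\delta$ is bad.

For bad $\delta$, choose $A_\delta$ and
$q^\delta\colon\mu_\delta^\op\to\sB_\delta(T)/A_\delta$ by
Lemma~\ref{cochain}. For other $\delta$, put $A_\delta=T_\delta$. Apply
Lemma~\ref{thread}, keep the notation of its proof, and put $\sR=\sR(A)$. The
fiber $\sR_\delta$ over $\delta\in\overline C$ is the category of
$\delta$-bounds over $A_\delta$. We will construct a height-preserving
endofunctor $G$ of $\sR$ such that there is no morphism $x\to G(x)$ when the
height of $x$ is bad.

First we define $G$ on the fibers. If $\delta$ is not bad, and in particular if
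$\delta=\kappa$, let $G$ be constant on $\sR_\delta$ with the terminal value
$(\delta,A_\delta,\id)$. Let $\delta$ be bad and $x\in\sR_\delta$. Let $\xi(x)$
be the least $\xi<\mu_\delta$ such that some small object of $\sR_\delta$ maps
to $x$ but not to $q^\delta_\xi$. It exists, because some small object maps
to~$x$. Put $G(x)=q^\delta_{\xi(x)}$. By the definition of $\xi(x)$, there is
no morphism $x\to G(x)$. A morphism $x\to y$ in $\sR_\delta$ forces
$\xi(y)\le\xi(x)$, and we send it to the transition morphism of~$q^\delta$.

Next, let $x=(\delta,Z,z)$ and $y=(\epsilon,Z',z')$ be objects of $\sR$ with
$\delta<\epsilon$. The composition
\[
 Z\xrightarrow{\ z\ }A_\delta\xrightarrow{\ r_\delta\ }T_{\sigma(\delta)}
 \xrightarrow{\ c_{\sigma(\delta)}\ }Z'
\]
is a morphism of $\delta$-bounds. It lies over the transition morphism
$A_\delta\to A_\epsilon$, since $z'$ respects the cocones. So it is a morphism
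$x\to y$ in $\sR$, which we call \emph{canonical}. A canonical morphism stays
canonical when it is followed by any morphism, or preceded by a morphism in a
fiber. Hence $G$ becomes a functor if we send every morphism $x\to y$ that
raises the height to the canonical morphism $G(x)\to G(y)$.

Let us check that $G$ preserves the colimit $x$ of a $\kappa$-directed diagram
$(x_i)$. Suppose first that the heights of the $x_i$ have a maximum~$\delta$.
Passing to a cofinal subdiagram, we may assume that the diagram lies in
$\sR_\delta$. If $\delta$ is not bad, there is nothing to prove. If $\delta$ is
bad, a small object maps to $x$ exactly when it maps to some $x_i$. So
$\xi(x_i)=\xi(x)$ for all large $i$, as required. In the remaining case, the
heights are less than $\kappa$ and unbounded. Then $x$ has height $\kappa$, and
$G(x)=(\kappa,T_\kappa,\id)$. This is the colimit of the $G(x_i)$ by
Lemma~\ref{terminal}.

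So the inserter of $\Id_\sR$ and $G$ is in $\bU$. It has an object of height
$\kappa$, and no object of a bad height. By the definition of $\cF$, almost no
$\delta$ is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Let $\delta$ satisfy the conclusions of Propositions~\ref{cones}
and~\ref{least}. Let $U$ be the least $\delta$-bound of $T$, and let
$B\in\sB_\delta(T')$. Since $U$ maps to every bound,
Proposition~\ref{cones}(a) gives an $f$-morphism $F(U)\to B$. Every morphism of
bounds $Z\to U$ has a section, so Proposition~\ref{cones}(b) shows that this
$f$-morphism is unique. Thus $\delta\in\Sigma(F,f)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
(a)$\Rightarrow$(b). Let $C$ be a club with increasing enumeration
$e\colon\kappa\to C$. Given $f\colon FT\to T'$, reindex both chains by $e$ to
get a morphism $fe$. For a limit ordinal $\delta$, the map $e|_\delta$ is
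cofinal in $e(\delta)$. Hence $\delta\in\Sigma(F,fe)$ if and only if
$e(\delta)\in\Sigma(F,f)$. So (a) implies that any fewer than $\kappa$ of the
sets $\Sigma(F,f)$ have a common element in~$C$. Together with the clubs, these
sets therefore generate an admissible filter. Apply Theorem~\ref{criterion}.

The implication (b)$\Rightarrow$(c) is Corollary~\ref{members}(a), and
(c)$\Rightarrow$(d) is trivial. Finally, (d)$\Rightarrow$(a) follows from
Theorem~\ref{converse}.
\end{proof}

\begin{rem}\label{countable}
There is no Ulmer class for $\kappa=\aleph_0$. Indeed, let $s$ be the successor
map of $\omega\cup\{\omega\}$, with $s(\omega)=\omega$. It is a functor as in
(U1), and the inserter of $s$ and the identity is $\{\omega\}$. This gives a
constant height function, which the last paragraph of the proof of
Proposition~\ref{filter} rules out.
\end{rem}

\section{Diagram Categories}\label{diagram-secn}

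In this section $\kappa=\aleph_0$ is allowed. Say that a $\kappa$-accessible
category $\sK$ has the \emph{diagram property} if, for every $\kappa$-small
category $\sC$, the category $\Fun(\sC,\sK)$ is $\kappa$-accessible with
$\kappa$-presentable objects $\Fun(\sC,\sK_{<\kappa})$. Locally
$\kappa$-presentable categories have this property \cite[Theorem~1.2]{Hen}.

\begin{thm}\label{diagram}
A $\kappa$-accessible category $\sK$ has the diagram property in each of the
following cases.
\begin{itemize}
\item[(a)] The cardinal $\kappa$ is uncountable, and any fewer than $\kappa$ of
the sets $\Sigma(\Id_\sK,f)$ have a common element. In particular, it suffices
that for any fewer than $\kappa$ small $\kappa$-chains $T^i$ there be a limit
ordinal $\delta<\kappa$ such that all the $T^i|_\delta$ have colimits.
\item[(b)] The category $\sK_{<\kappa}$ has wide pullbacks of families of fewer
than $\kappa$ morphisms.
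\end{itemize}
\end{thm}

\begin{proof}
Case (a) follows from the Main Theorem, Corollary~\ref{limits}(a), and
Remark~\ref{sufficient}(i).

In case (b) we work in $\widehat\sK$. Call a presheaf \emph{strict} if it is a
$\kappa$-directed union of representable subpresheaves. Strict presheaves lie
in~$\sK$. Let $B\to Y\leftarrow B'$ be morphisms from representables to an
object of $\sK$, written as a $\kappa$-directed colimit $Y=\varinjlim Y_i$ of
representables. Lift both morphisms to some $Y_{i_0}$. Then $B\times_YB'$ is
the union of the representables $B\times_{Y_i}B'$ for $i\ge i_0$, so it is
strict. If $Y$ is strict, then $B\times_YB'$ is representable. Furthermore, a
wide pullback of fewer than $\kappa$ strict presheaves over a representable is
strict. Indeed, it is the union of the wide pullbacks of their representable
subpresheaves.

Let $X\colon\sC\to\sK$ be a diagram. Let $P\to X$ be a morphism from a
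$\kappa$-presentable object of $\Fun(\sC,\widehat\sK)$, that is, from a diagram
of $\kappa$-presentable presheaves. By Lemma~\ref{standard}(b), it suffices to
factor it through a diagram of representables. For each $d\in\sC$, choose a
factorization
\[
 P(d)\xrightarrow{\ p_d\ }B_d\xrightarrow{\ x_d\ }X(d)
\]
with $B_d$ representable. Let $Y(c)\subset\prod_{u\colon c\to d}B_d$ consist of
the families $(b_u)$ with $x_d(b_u)=X(u)x_c(b_{\id})$ for all~$u$. A morphism
$v\colon c\to c'$ acts by $(Y(v)b)_u=b_{uv}$. The formulas
$s\mapsto(p_dP(u)s)_u$ and $b\mapsto x_c(b_\id)$ give a factorization
$P\to Y\to X$ of diagrams.

The presheaf $Y(c)$ is the wide pullback over $B_c$ of the presheaves
$B_c\times_{X(d)}B_d$, one for each $u\colon c\to d$ other than $\id_c$. So
$Y(c)$ is strict. It is representable if all the $X(d)$ are strict. Applying
the construction a second time, to $P\to Y$, gives the required factorization.
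\end{proof}

For additive categories over a field and $\kappa=\aleph_0$ there is a complete
answer, and one test category is enough.

\begin{thm}\label{linear}
Let $\sK$ be a finitely accessible additive category, linear over a field $k$.
The following conditions are equivalent.
\begin{itemize}
\item[(a)] The category $\sK$ has the diagram property for $\kappa=\aleph_0$.
\item[(b)] Every object of $\sK$ with an action of the monoid $\{1,e,e^2\}$,
where $e^3=e^2$, is a directed colimit of finitely presentable objects with
such an action.
\item[(c)] Every complex in $\sK$ is a directed colimit of bounded complexes of
finitely presentable objects.
\end{itemize}
\end{thm}

\begin{proof}
Put $\sA=\sK_{<\aleph_0}$, and let $\sM$ be the abelian category of right
$\sA$-modules. By \cite[Section~1.4]{CB}, the category $\sK$ is that of flat
modules, and $\sA$ that of finitely generated projective ones. We use the
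factorization criterion of Lemma~\ref{standard}(b) throughout. The implication
(a)$\Rightarrow$(b) is trivial.

(b)$\Rightarrow$(c). Let $N\to X$ be a morphism from a bounded complex of
finitely presented modules to a complex of flat modules. Let $e$ act on
$\bigoplus_nN^n$ and $\bigoplus_nX^n$ by the differentials. By (b), the induced
morphism factors equivariantly through some $P\in\sA$. Replacing $P$ by the
kernel of the idempotent $e^2$, we may assume that $e^2=0$ on~$P$. The
components $N^n\to P\to X^n$ factor $N\to X$ through the complex with $P$ in
every degree and differential~$e$. For some $m$, both $N^n$ and the morphism
$P\to X^n$ vanish whenever $|n|\ge m$. So we can discard the terms of degrees
$|n|>m$, and $N\to X$ factors through a bounded complex in~$\sA$.

(c)$\Rightarrow$(a). We may replace $k$ by its prime field, which is perfect.
Let $\sC$ be a finite category, $\Lambda$ its category algebra over $k$, and
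$J$ the radical of~$\Lambda$. Diagrams $\sC\to\sM$ are the same as objects of
$\sM$ with an action of~$\Lambda$. Let $\sS$ consist of those whose underlying
object is in $\sA$, and let $\sB$ be the category of bounded complexes
in~$\sS$.

In the abelian category of complexes of diagrams, each $B\in\sB$ is a quotient
of a finitely generated projective object with kernel in~$\sB$. Hence
$\Hom(B,-)$ and $\Ext^1(B,-)$ preserve directed colimits. Also, $\sB$ is closed
under extensions. A standard argument (cf.~\cite{AT}) shows that
$\varinjlim\sB$ is closed under extensions too. Namely, pulling back reduces
the question to a quotient $B\in\sB$, and an extension of $B$ by
$\varinjlim B_i$ is a directed colimit of extensions of $B$ by the~$B_i$.

Let $X$ be a diagram of flat modules. Put $Y^0=X$, $I^n=\Hom_k(\Lambda,Y^n)$,
and $Y^{n+1}=I^n/Y^n$. The natural embeddings $Y^n\to I^n$ split in $\sM$, so
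all these modules are flat. We obtain an exact sequence
$0\to X\to I^0\to I^1\to\cdots$. Filter the complex $I$ by the annihilators of
the powers of~$J$. A successive quotient $H$ has the flat terms
$\Hom_k(J^{i-1}/J^i,Y^n)$ and is annihilated by~$J$. The algebra $\Lambda/J$ is
separable, so $H$ is a direct summand of $(\Lambda/J)\otimes_kH$. By (c), it
follows that $H\in\varinjlim\sB$. Hence $I\in\varinjlim\sB$.

Let $N\to X$ be a morphism from a finitely presentable diagram, viewed as a
complex in degree~$0$. Then $N\to I$ factors through some $B\in\sB$. Dropping
the negative degrees, we may assume that $B$ lies in degrees $0,\dots,m$.
Suppose that $m>0$, and put $P=\Lambda\otimes_kB^m$. The morphism $B^m\to I^m$
lands in the cocycles, and $P$ is projective. So $P\to B^m\to I^m$ lifts to
$I^{m-1}$. Replace $B^m$ by zero, and $B^{m-1}$ by the kernel of
$B^{m-1}\oplus P\to B^m$. This epimorphism splits in $\sM$, so the kernel is
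in~$\sS$. The morphism $N\to I$ factors through the shorter complex. By
induction we reach $m=0$. Then $N\to X$ factors through $B^0\in\sS$.
\end{proof}

\section{Examples}\label{examples-secn}

\subsection{Linear orders}
The first example shows that every admissible filter is needed in the Main
Theorem. For $S\subset\kappa$, let $\sK_S$ be the set of pairs
$(\alpha,n)\in\kappa\times\mathbb Z$ with $n=0$ whenever $\alpha\in S$. Order
it lexicographically and add a greatest element~$\infty$. A $\kappa$-directed
subset either has a greatest element or is cofinal below~$\infty$. So $\sK_S$
is $\kappa$-accessible, and $\infty$ is its only object that is not
$\kappa$-presentable.

\begin{prop}\label{orders}
The category $\sK_S$ belongs to $\ACC_\cF$ if and only if $S\in\cF$.
\end{prop}

\begin{proof}
Constant small chains are tight, so only $\infty$ matters. Let $V$ be a chain
with colimit~$\infty$. For almost all $\delta$, the element $V_\delta$ exceeds
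all $(\alpha,n)$ with $\alpha<\delta$. If $S\in\cF$, it follows that the chain
$\delta\mapsto(\delta,0)$ is tight.

Conversely, let $T$ be tight with colimit~$\infty$. It maps almost everywhere
to the chain $(\delta,0)$, so $T_\delta=(\delta,n_\delta)$ almost everywhere.
Put $V_\delta=T_\delta$ for $\delta\in S$ and $V_\delta=(\delta,n_\delta-1)$
otherwise. Since $T$ maps to $V$ almost everywhere, we have $S\in\cF$.
\end{proof}

For instance, let $S$ consist of all ordinals below $\kappa$ except the ordinal
sums $\lambda+\lambda$, where $\lambda$ is an infinite cardinal. Then $S$
contains a club, so $\sK_S$ lies in every $\ACC_\cF$. But for each infinite
$\lambda<\kappa$, the chain $(\lambda+i,0)_{i<\lambda}$ has no colimit. Thus
the Main Theorem goes beyond Theorem~\ref{ulmer} for every uncountable
regular~$\kappa$.

At the other extreme, $\sK_\varnothing$ lies in no Ulmer class. It still has
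the diagram property: replace $\infty$ in a diagram by $(\alpha,0)$ for
large~$\alpha$.

\begin{cor}\label{maximal}
Every strong Ulmer class is contained in some $\ACC_\cF$, and
$\ACC_\cF\subset\ACC_{\cF'}$ if and only if $\cF\subset\cF'$. There is no
largest strong Ulmer class. The maximal ones are the $\ACC_\cF$ with $\cF$ an
admissible ultrafilter. They exist if and only if $\kappa$ is measurable.
\end{cor}

\begin{proof}
The first sentence follows from the Main Theorem, Lemma~\ref{unique}(b), and
Proposition~\ref{orders}. There are two disjoint stationary subsets of
$\kappa$, so there is no largest admissible filter. If
$\kappa\setminus S\notin\cF$, then $\cF$ and $S$ generate an admissible filter.
Hence the maximal admissible filters are the admissible ultrafilters. Such an
ultrafilter witnesses that $\kappa$ is measurable. Conversely, a normal measure
on $\kappa$ is an admissible ultrafilter \cite[Chapter~10]{Jech}.
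\end{proof}

\subsection{Well-ordered sets}
The category of well-ordered sets and strictly increasing maps is
$\aleph_1$-accessible. A chain of finite sets whose union has the order type of
the negative integers has no cocone in it. So Theorem~\ref{ulmer} does not
apply for $\mu=\aleph_1$. The slices are equivalent to power sets. Hence this
category lies in every $\ACC_\cF$ for $\kappa=\aleph_1$, by
Corollary~\ref{members}.

\subsection{Flat Mittag-Leffler modules}
Let $R$ be a countable ring and $\kappa=\aleph_1$. Let $\sK$ be the category of
$R$-modules whose countable pure submodules are all projective. These are the
flat Mittag-Leffler modules \cite{RG}.

\begin{prop}
The category $\sK$, and its inclusion into the category of all $R$-modules,
belong to every $\ACC_\cF$. The $\aleph_1$-presentable objects of $\sK$ are the
countable projective modules.
\end{prop}

\begin{proof}
Let $N$ be a countable pure submodule of an $\aleph_1$-directed colimit of
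modules $M_i\in\sK$. The inclusion factors through some $M_i$, and $N\to M_i$
is again a pure monomorphism. So $N$ is projective. Thus $\sK$ is closed under
$\aleph_1$-directed colimits. Every module is the $\aleph_1$-directed union of
its countable pure submodules. Hence $\sK$ is $\aleph_1$-accessible, with the
stated presentable objects. An $\aleph_2$-presentable object has cardinality at
most $\aleph_1$, so it is the union of a continuous chain of countable pure
submodules. By Lemma~\ref{continuous}, this chain is tight in both categories.
\end{proof}

Countable chains in $\sK$ need not have colimits. Let $R$ be the ring of
eventually constant sequences in $\mathbb F_2$, and let $e_n$ be the indicator
of the first $n$ even numbers. A colimit $P$ in $\sK$ of the projective modules
$R/Re_n$ would be $\aleph_1$-presentable, hence projective. So it would be a
direct sum of principal ideals \cite{Kap}, and $\Hom(P,R)$ would be finitely
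generated or uncountable. But $\Hom(P,R)$ would be the ideal of sequences with
finite support in the odd numbers, which is neither.

\subsection{Finite diagrams of flat modules}
Let $R$ be an algebra over a field. By \cite[Theorem~1.1]{CH}, condition (c) of
Theorem~\ref{linear} for flat $R$-modules says that every complex of flat
modules is semi-flat. For commutative Noetherian rings, this characterizes
regularity; see \cite{II} and \cite{CET}. We obtain the following version of
the Govorov--Lazard theorem for diagrams.

\begin{cor}
A commutative Noetherian algebra $R$ over a field is regular if and only if
every diagram of flat $R$-modules indexed by a finite category is a directed
colimit of diagrams of finitely generated projective $R$-modules. \qed
\end{cor}

\end{document}
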